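# A short proof of finite-data stability for the inverse resonance problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marletta, Shterenberg and Weikard proved that a compactly supported complex potential on the half-line is stably determined by its eigenvalues and resonances in a large disc. We derive their theorem, with a better bound, from two short lemmas. The first applies Taylor's formula to the logarithm of the ratio of the Jost functions. The second evaluates one contour integral in two ways. No transformation operators or Fourier analysis are used. A supplement determines the optimal exponent of convergence.

## 1. Introduction

Let $B(Q)$ be the set of complex $q\in L^1(0,\infty)$ supported in $[0,1]$ with $\|q\|_1\le Q$. The *Jost solution* $\psi(z,x)$ is defined by
$$-\psi''+q\psi=z^2\psi,\qquad \psi(z,x)=e^{izx}\quad(x\ge1).$$
It is entire in $z$. The squares of the zeros of the *Jost function* $f(z)=\psi(z,0)$ are the Dirichlet eigenvalues and resonances.

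A tilde marks objects belonging to a second potential $\tilde q$. Throughout,
$$q,\tilde q\in B(Q),\qquad v=\tilde q-q,\qquad V(x)=\int_x^1v(t)\,dt,\qquad 1<p\le2,\qquad \gamma=\frac{p-1}{p}.$$
Zeros are listed with multiplicity. The zeros of $f$ and $\tilde f$ are *$\varepsilon$-close in the disc of radius $R$* if some of them can be matched one-to-one in pairs $(\zeta,\tilde\zeta)$ with $|\zeta-\tilde\zeta|\le\varepsilon$, so that every unmatched zero of either function has modulus at least $R$.

### Known results

The main theorem of Marletta, Shterenberg and Weikard is the following.

**Theorem A** ([9, Theorem 6.1]). *There are constants $C=C(Q,Q_p)$ and $R_0=R_0(Q,Q_p,p)$ with the following property. If $\|v\|_p\le Q_p$, $R\ge R_0$, $0<\varepsilon<3/4$, and the zeros of $f$ and $\tilde f$ are $\varepsilon$-close in the disc of radius $R$, then*
$$\sup_{[0,1]}|V|\le C\Big\{(\log R)^{\frac{2p-2}{2p-1}}R^{-\frac{(p-1)^2}{6p(2p-1)}}+\varepsilon R^{1/6}\log R\,\exp\big(17e\varepsilon R^{1/6}\big)\Big\}.$$

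The proof in [9] has five stages:

1. Bound the kernels of the transformation operators and their derivatives.
2. Compare Hadamard products, treating the tail, the exponential factor and the perturbed zeros separately.
3. Recover the boundary values of the kernels by Fourier inversion, using oscillatory integrals and the Hausdorff–Young inequality.
4. Compose two transformation operators.
5. Solve a characteristic boundary value problem for a wave equation by iteration.

The best rate I know of is due to Geynts and Shkalikov [5]. For $\varepsilon=0$ they obtain $O(R^{-\alpha})$ for every $\alpha<(p-1)/(3p-2)$. They follow the same scheme and also use their theorem on ratios of entire functions [4]. Shterenberg's recent treatment of the Robin boundary condition [10] follows this scheme too. The problem on the line is studied by Bledsoe [2].

### What is new

The main contribution is a short, self-contained proof of the following theorem.

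**Theorem 1.** *Let $R\ge8$ and $\varepsilon\ge0$. If the zeros of $f$ and $\tilde f$ are $\varepsilon$-close in the disc of radius $R$, then*
$$\sup_{[0,1]}|V|\le C(Q)\Big\{(1+\|v\|_p)\,R^{-\gamma/6}+\varepsilon R^{1/6}\log R\Big\}.$$

This contains Theorem A, with $R_0=8$, because $\log R\ge1$ and
$$\frac{(p-1)^2}{6p(2p-1)}=\frac\gamma6\cdot\frac{p-1}{2p-1}\le\frac\gamma6 .$$

The proof occupies Sections 2–4. Lemma 1 replaces stage 2 by a single estimate for $(\log \tilde f/f)''$. Lemma 2 replaces stages 1, 3, 4 and 5 by one application of Cauchy's theorem. Multiple zeros, real zeros and a zero at the origin need no separate treatment.

Section 5 is not needed for Theorem 1. It shows that $1/6$ can be replaced by any number in $(0,1)$, but not by $1$. So for $\varepsilon=0$ the rate $O(R^{-\alpha})$ holds exactly when $\alpha<(p-1)/p$.

**Sources of the ideas.** The use of Hadamard's and Jensen's theorems, with a normalization at height $R^{1/3}$, comes from [9]. A horizontal line above the zeros is also used in [5]. Contour integration of products of solutions for two potentials goes back to Levinson's uniqueness proof [6]; compare Bennewitz [1]. For real potentials, formulas expressing $V$ through the difference of the scattering functions go back to the stability theory of Marchenko and Lundina [7, 8]. No result of these papers is assumed below.

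## 2. Preliminaries

Besides Cauchy's theorem and estimates, we use three textbook facts about an entire function $g\not\equiv0$ satisfying $|g(z)|\le Ae^{\tau|z|}$; see [3].

* **Jensen.** If $g(z)\ne0$, the number of zeros within distance $r$ of $z$ is at most $\log\big(\max_{|w-z|=er}|g(w)|/|g(z)|\big)$.
* **Hadamard.** $(g'/g)'(z)=-\sum_\zeta(z-\zeta)^{-2}$, summed over the zeros of $g$. This is the logarithm of the product formula, differentiated twice.
* **Phragmén–Lindelöf.** If $|g|\le M$ on a horizontal line, then $|g|\le Me^{\tau d}$ at distance $d$ from that line.

In Sections 2–4, $C$ and the constants in $O(\cdot)$ depend only on $Q$. We write
$$y=\operatorname{Im}z,\qquad y_-=\max(-y,0),\qquad E(t)=1-e^{2izt},\qquad a=1+2Qe^Q .$$

The Wronskian of $\psi(z,\cdot)$ and $\psi(-z,\cdot)$ is $-2iz$. Hence
$$\varphi(z,x)=f(z)\psi(-z,x)-f(-z)\psi(z,x)\tag{1}$$
is the solution with $\varphi(z,0)=0$ and $\varphi'(z,0)=-2iz$. For $0\le x\le1$ put $m=e^{-izx}\psi$ and $n=e^{izx}\varphi$, suppressing the argument $z$. Thus $f=m(0)$. Variation of constants gives
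$$m(x)=1+\frac i{2z}\int_x^1E(t-x)q(t)m(t)\,dt,\qquad n(x)=E(x)+\frac i{2z}\int_0^xE(x-t)q(t)n(t)\,dt.\tag{2}$$

For $0\le t\le1$ we have $|E(t)/(2z)|=\big|\int_0^te^{2izs}ds\big|\le e^{2ty_-}$. Gronwall's inequality, applied to $e^{-2(1-x)y_-}|m(x)|$, therefore gives
$$|m(x)|\le e^{Q+2y_-},\qquad\text{in particular}\qquad |f(z)|\le e^{Q+2y_-}\qquad(z\in\mathbb C).\tag{3}$$

Now let $z$ lie in
$$\Omega=\{z:\ y\ge0,\ |z|\ge a\}.$$
Then $|E|\le2$, and Gronwall's inequality also gives $|n|\le2e^Q$. Inserting these bounds into (2), we get
$$|m(x)-1|\le\frac a{2|z|},\qquad |n(x)-E(x)|\le\frac a{|z|},\qquad |f(z)-1|\le\frac a{2|z|}\le\frac12 .\tag{4}$$
Inserting (4) into (2) for both potentials and subtracting, we get
$$\begin{aligned}\tilde m(x)-m(x)&=\frac i{2z}\int_x^1E(t-x)v(t)\,dt+O(|z|^{-2}),\\ \tilde n(x)-n(x)&=\frac i{2z}\int_0^xE(x-t)E(t)v(t)\,dt+O(|z|^{-2}).\end{aligned}\tag{5}$$
At $x=0$ the first line gives $\tilde f-f$.

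## 3. From the zeros to the Jost function

**Lemma 1.** *Under the hypotheses of Theorem 1,*
$$|\tilde f(z)-f(z)|\le C\big(R^{-1/3}+\varepsilon\log R\big)\qquad\text{for }|y|\le a .$$

*Proof.* On $\Omega$ put $L=\log\tilde f-\log f$, with principal logarithms. By (4) and Cauchy's estimate on a disc of radius $y/2$,
$$|\tilde f-f|\le C|L|,\qquad |L(z)|\le C/|z|,\qquad |L'(z)|\le C/y^2\qquad(y\ge2a).\tag{6}$$

Fix $z$ with $y\ge2a$. By (4), $|f(z)|\ge1/2$, and $f$ has no zero within distance $y/2\ge1$ of $z$. By Jensen and (3), it has at most $\log(2e^{Q+2er})\le Cr$ zeros within distance $r\ge1$. Summing over dyadic annuli gives
$$\sum_{|z-\zeta|\ge r}|z-\zeta|^{-k}\le Cr^{1-k}\qquad(r\ge1,\ k\ge2).\tag{7}$$
The same holds for $\tilde f$. By Hadamard,
$$L''(z)=\sum_\zeta(z-\zeta)^{-2}-\sum_{\tilde\zeta}(z-\tilde\zeta)^{-2}.$$
A matched pair contributes at most $\varepsilon\big(|z-\zeta|^{-3}+|z-\tilde\zeta|^{-3}\big)$, because
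$$|A^{-2}-B^{-2}|=|A-B|\,|A^{-2}B^{-1}+A^{-1}B^{-2}|\le|A-B|\,\big(|A|^{-3}+|B|^{-3}\big).$$
If $|z|\le R/2$, the unmatched zeros are at distance at least $R/2$ from $z$. Using (7) with $(k,r)=(3,y/2)$ and $(2,R/2)$, we obtain
$$|L''(z)|\le C\Big(\frac\varepsilon{y^2}+\frac1R\Big)\qquad(y\ge2a,\ |z|\le R/2).\tag{8}$$

Now let $y=2a$ and $H=R^{1/3}\le R/4$. If $|z|\le R/4$, Taylor's formula at $z+iH$, together with (6) and (8), gives
$$|L(z)|\le|L(z+iH)|+H|L'(z+iH)|+\int_0^Ht\,|L''(z+it)|\,dt\le C\Big(\frac1H+\varepsilon\log R+\frac{H^2}R\Big).$$
If $|z|>R/4$, then $|L(z)|\le C/R$ by (6). So $|\tilde f-f|\le C(R^{-1/3}+\varepsilon\log R)$ on the whole line $y=2a$. By (3) and Phragmén–Lindelöf, the same bound holds for $|y|\le a$ with an extra factor $e^{6a}$. ∎

## 4. From the Jost function to the potential

**Lemma 2.** *For $T\ge1$ let $M_T=\max\{|\tilde f(z)-f(z)|:\ |z|\le T,\ |y|\le a\}$. Then*
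$$\sup_{[0,1]}|V|\le C\big\{TM_T+(1+\|v\|_p)T^{-\gamma}\big\}.$$

*Proof.* Since $|V|\le2Q$, we may assume $T>a$. For $x<1/T$, Hölder's inequality gives $|V(x)-V(1/T)|\le\|v\|_pT^{-\gamma}$. So it suffices to bound $V(x)$ for a fixed $x\in[1/T,1]$. Put
$$D(z)=\frac{\psi(z,x)\tilde\varphi(z,x)}{\tilde f(z)}-\frac{\tilde\psi(z,x)\varphi(z,x)}{f(z)}=\frac{m\tilde n}{\tilde f}-\frac{\tilde mn}{f}.$$
By (4), $D$ is holomorphic in a neighbourhood of $\Omega$. We evaluate in two ways its integral over the semicircle $z=Te^{i\theta}$, $0\le\theta\le\pi$:
$$I=\int_0^\pi izD(z)\,d\theta .$$

*Near the real axis.* By Cauchy's theorem, $I=\int_\Gamma D\,dz$, where $\Gamma$ runs from $T$ to $-T$ along the real axis, with a detour along the upper half of the circle $|z|=a$. By (1),
$$D(z)=\Big[\psi(z,x)\tilde\psi(-z,x)-\psi(-z,x)\tilde\psi(z,x)\Big]+\Big(\frac{f(-z)}{f(z)}-\frac{\tilde f(-z)}{\tilde f(z)}\Big)\psi(z,x)\tilde\psi(z,x).$$
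The square bracket is entire and odd, so its integral from $T$ to $-T$ vanishes. On $\Gamma$, (3) and (4) give $|\psi(z,x)|\le e^Q$, $|f(-z)|\le e^{Q+2a}$ and $|f(z)|\ge1/2$, and likewise with tildes. Hence the remaining term is $O(M_T)$. As $\Gamma$ has length at most $\pi T$,
$$|I|\le CTM_T.\tag{9}$$

*On the semicircle.* By (4),
$$\frac{m\tilde n}{\tilde f}=\tilde n+(m-\tilde f)\frac{\tilde n}{\tilde f}=\tilde n+E(x)(m-\tilde f)+O(T^{-2}).$$
Subtracting the same formula with the potentials interchanged, we find
$$D=(\tilde n-n)-E(x)(\tilde m-m)-E(x)(\tilde f-f)+O(T^{-2}).$$
Substituting (5) gives
$$2izD=E(x)\int_x^1\big[E(t-x)+E(t)\big]v(t)\,dt+\int_0^x\big[E(x)-E(x-t)\big]E(t)v(t)\,dt+O(1/T).$$
The first square bracket differs from $2$, and the second from $0$, by at most $2e^{-2y|t-x|}$. Therefore
$$izD(z)=E(x)V(x)+O\Big(\frac1T+\int_0^1e^{-2y|t-x|}|v(t)|\,dt\Big),\qquad y=T\sin\theta.\tag{10}$$

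*Comparison.* Since $Tx\ge1$,
$$\Big|\int_0^\pi E(x)\,d\theta\Big|\ge\int_0^\pi\big(1-e^{-2\sin\theta}\big)\,d\theta,$$
and the right side is a positive absolute constant. Integrating (10) in $\theta$ and using (9), we get
$$|V(x)|\le C\Big(TM_T+\frac1T+\int_0^\pi\!\!\int_0^1e^{-2T|t-x|\sin\theta}|v(t)|\,dt\,d\theta\Big).\tag{11}$$
By Hölder's inequality and $\gamma\le1/2$, the inner integral is at most
$$\|v\|_p\Big(\frac{\gamma}{T\sin\theta}\Big)^{\gamma}\le\|v\|_p\,T^{-\gamma}(\sin\theta)^{-1/2}.$$
Since $(\sin\theta)^{-1/2}$ is integrable on $(0,\pi)$ and $1/T\le T^{-\gamma}$, the lemma follows. ∎

**Proof of Theorem 1.** Take $T=R^{1/6}$ in Lemma 2. By Lemma 1,
$$TM_T\le C\big(R^{-1/6}+\varepsilon R^{1/6}\log R\big),$$
and $R^{-1/6}\le R^{-\gamma/6}$. ∎

The two corollaries of Theorem A in [9] also follow.

* *Conditional stability.* For potentials in a fixed ball of $L^p(0,1)$, the bound in Theorem 1 is as small as we wish if we choose first $R$ large and then $\varepsilon$ small.
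* *Uniqueness for integrable potentials.* Neither Lemma 1 nor (11) uses $v\in L^p$. If $f$ and $\tilde f$ have the same zeros, Lemma 1 with $\varepsilon=0$ and $R\to\infty$ gives $M_T=0$. Letting $T\to\infty$ in (11) gives $V(x)=0$ for every $x>0$, by dominated convergence. Hence $q=\tilde q$ almost everywhere.

## 5. Supplement: the optimal exponent

Taylor's formula of higher order gives a sharp result. Working in discs of radius $R^\beta$, with $\beta$ close to $1$, is suggested by [4].

**Theorem 2.** *Let $0<\beta<1$. Under the hypotheses of Theorem 1,*
$$\sup_{[0,1]}|V|\le C(Q,\beta)\Big\{(1+\|v\|_p)R^{-\beta\gamma}+\varepsilon R^{\beta}\log R\Big\}.$$
*For $\beta=1$ this fails for every $Q>0$ and every $p\in(1,2]$, even when $\varepsilon=0$.*

*Proof.* Constants may now depend on $\beta$. Put
$$T=R^\beta,\qquad \mu=(1+\|v\|_p)T^{-\gamma}+\varepsilon T\log R.$$
Fix an integer $k\ge2$ with $\beta(k+2)\le k-1$, so that $R^{1-k}\le T^{-k-2}$. For bounded $R$ the claim follows from $|V|\le2Q$, so we may assume $2a\le T\le R/4$. By Lemma 2 it suffices to show that $M_T\le C\mu/T$.

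Differentiate the series for $L''$ a further $k-2$ times. Using (7) and the inequality $|A^{-k}-B^{-k}|\le k|A-B|(|A|^{-k-1}+|B|^{-k-1})$, we get, as in (8),
$$|L^{(k)}(z)|\le C\big(\varepsilon y^{-k}+T^{-k-2}\big)\qquad(y\ge2a,\ |z|\le R/2).\tag{12}$$
By (4), (5) and Hölder's inequality,
$$L(z)=\tilde f(z)-f(z)+O(|z|^{-2})=\frac{iV(0)}{2z}+O(\mu/T)\qquad(y\ge T/2).$$
Differentiate this $k$ times at $z=iT$, using Cauchy's estimate for the error, and compare with (12). The result is $|V(0)|\le C\mu$. Hence $|L|\le C\mu/T$ for $y\ge T/2$, and so $|L^{(j)}|\le C\mu T^{-1-j}$ for $y\ge T$ and $0\le j<k$.

For $y=2a$ and $|z|\le R/4$, Taylor's formula and (12) now give
$$|L(z)|\le\sum_{j=0}^{k-1}T^j|L^{(j)}(z+iT)|+\int_0^Tt^{k-1}|L^{(k)}(z+it)|\,dt\le C\mu/T.\tag{13}$$

Put
$$w(z)=\frac{\sin(z/T)}{z/T},\qquad g=(\tilde f-f)\,w^k.$$
Then $|g(z)|\le Ce^{(2+k)|z|}$. On the line $y=2a$ we have $|w|\le C\min(1,T/|z|)$. It follows that $|g|\le C\mu/T$ on this whole line: for $|z|\le R/4$ use (6) and (13), and for $|z|>R/4$ use $|g|\le C(T/R)^k\le CT^{-2}$. By Phragmén–Lindelöf, $|g|\le C\mu/T$ for $|y|\le a$. Since $|w|\ge1/2$ for $|z|\le T$, we obtain $M_T\le C\mu/T$.

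For the last assertion we rescale the example in the final remark of [9]. Take $q=0$ and $\tilde q=h^{-1/p}\mathbf 1_{[0,h]}$ with $h>0$ small. Then $f\equiv1$, $\|v\|_p=1$, and
$$\|\tilde q\|_1=V(0)=h^\gamma\le\min(1,Q).$$
For $0\le t\le h$ we have $|E(t)/(2z)|\le he^{2t|z|}$. So (2) and Gronwall's inequality give $|\tilde m(x)|\le e^{1+2(h-x)|z|}$ on $[0,h]$, and then
$$|\tilde f(z)-1|\le h\,e^{1+2h|z|}.$$
Thus neither Jost function vanishes in the disc $|z|<R:=(\log(1/h)-1)/(2h)$, and the hypothesis holds with $\varepsilon=0$. But $R^\gamma V(0)=(Rh)^\gamma\to\infty$ as $h\to0$. ∎

## References

1. C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. **218** (2001), 131–132.
2. M. Bledsoe, *Stability of the inverse resonance problem on the line*, arXiv:1201.1856.
3. R. P. Boas, *Entire Functions*, Academic Press, 1954, Chapters 1–2 and Theorem 6.2.4.
4. V. L. Geynts and A. A. Shkalikov, *Estimate of the ratio of two entire functions whose zeros coincide in the disk*, Mat. Zametki **99** (2016), 887–896.
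5. V. L. Geynts and A. A. Shkalikov, *Stability in the inverse resonance problem for the Schrödinger operator*, arXiv:1912.03678.
6. N. Levinson, *On the uniqueness of the potential in a Schrödinger equation for a given asymptotic phase*, Danske Vid. Selsk. Mat.-Fys. Medd. **25** (1949), no. 9.
7. D. Sh. Lundina and V. A. Marchenko, *Refinement of inequalities characterizing stability of the inverse problem of scattering theory*, Math. USSR-Sb. **7** (1969), 467–476.
8. V. A. Marchenko, *Stability of the inverse problem in scattering theory*, Math. USSR-Sb. **6** (1968), 125–148.
9. M. Marletta, R. Shterenberg and R. Weikard, *On the inverse resonance problem for Schrödinger operators*, Comm. Math. Phys. **295** (2010), 465–484; arXiv:0905.0171.
10. R. Shterenberg, *Inverse resonance problem for the half-line Schrödinger operator with a complex Robin boundary condition*, arXiv:2610.14323.
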